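\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{label={\textnormal{(\roman*)}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\RT}{RT}
\DeclareMathOperator{\CRTS}{CRT_S}
\DeclareMathOperator{\CRTI}{CRT_I}
\DeclareMathOperator{\CRTW}{CRT_W}
\newcommand{\alt}[2]{[\,#1\mid #2\,]}
\newcommand{\case}[1]{\smallskip\noindent\textbf{Case #1:}}

\title{The Intermediate Circular Repetition Threshold over All Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A word over $n$ letters is a \emph{threshold word} if none of its factors has exponent greater than the repetition threshold $\RT(n)$. Currie, Mol, and Rampersad conjectured that the weak and intermediate circular repetition thresholds satisfy $\CRTI(n)=\CRTW(n)=\RT(n)$ for all $n\geq 4$, and Mol and Rampersad proved the second equality for $n\geq 45$. We prove the full conjecture, by showing that for every $n\geq 4$ there are circular threshold words of all sufficiently large lengths over $n$ letters. The constructions use no computer search.
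\end{abstract}

\section{Introduction}

We follow the terminology of~\cite{Lothaire}. A word $w_1\cdots w_k$ has \emph{period} $p$ if $w_i=w_{i+p}$ whenever both sides are defined, and its \emph{exponent} is $k$ divided by its least period. A word is \emph{$r$-free} if all of its factors have exponent less than $r$, and \emph{$r^+$-free} if they all have exponent at most $r$. The \emph{repetition threshold} $\RT(n)$ is the infimum of those $r>1$ for which arbitrarily long $r$-free words over $n$ letters exist. We have $\RT(2)=2$, $\RT(3)=7/4$, and
\[
\RT(4)=7/5,\qquad \RT(n)=n/(n-1)\quad\text{for $n\geq 5$}.
\]
The values for $n\geq4$ were conjectured by Dejean~\cite{Dejean}, and established in a long series of papers, including~\cite{Pansiot,Moulin,MNC,Carpi,CR,Rao}. An $\RT(n)^+$-free word over $n$ letters is a \emph{threshold word}.

The \emph{circular word} $\langle w\rangle$ is the set of cyclic shifts of $w$, and its factors are the factors of these shifts. One may ask for $r$-free circular words over $n$ letters of infinitely many lengths, of all sufficiently large lengths, or of all lengths. The infima of the corresponding sets of numbers $r$ are the \emph{weak}, \emph{intermediate}, and \emph{strong circular repetition thresholds}, and they satisfy
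\begin{equation}\label{hierarchy}
\RT(n)\leq\CRTW(n)\leq\CRTI(n)\leq\CRTS(n).
\end{equation}
The strong threshold is known for every $n$, and the other two are known for $n\leq 3$; see~\cite{AC,Shur,Gorbunova,CMR} and Table~\ref{values}. Strengthening a conjecture of Shur~\cite{Shur}, Currie, Mol, and Rampersad~\cite{CMR} proposed the following.

\begin{conjecture}\label{conj}
If $n\geq 4$, then $\CRTI(n)=\CRTW(n)=\RT(n)$.
\end{conjecture}

Mol and Rampersad~\cite{MR} proved that $\CRTW(n)=\RT(n)$ for $n\geq 45$, using a uniform morphism of Carpi~\cite{Carpi}. The lengths of their words are multiples of a large constant, so their result does not bound $\CRTI(n)$. Tunev~\cite{Tunev} gives constructions of circular threshold words for the first odd $n\geq5$ and even $n\geq 6$, whose correctness for each given $n$ is reduced to a computer check. To our knowledge, $\CRTI(n)$ has not been determined for any $n\geq 4$. We prove Conjecture~\ref{conj} in the following stronger form.

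\begin{theorem}\label{main}
Let $n\geq 4$. For every sufficiently large $N$, there is an $\RT(n)^+$-free circular word of length $N$ over $n$ letters. Consequently, $\CRTI(n)=\CRTW(n)=\RT(n)$.
\end{theorem}

\begin{table}[htb]
\renewcommand{\arraystretch}{1.4}
\centering
\begin{tabular}{r|cccc}
$n$ & $2$ & $3$ & $4$ & $n\geq 5$\\\hline
$\RT(n)$ & $2$ & $\frac74$ & $\frac75$ & $\frac{n}{n-1}$\\
$\CRTW(n)$ & $2$ & $\frac74$ & {\boldmath$\frac75$} & {\boldmath$\frac{n}{n-1}$}\\
$\CRTI(n)$ & $\frac73$ & $\frac74$ & {\boldmath$\frac75$} & {\boldmath$\frac{n}{n-1}$}\\
$\CRTS(n)$ & $\frac52$ & $2$ & $\frac32$ & $\frac{\lceil n/2\rceil+1}{\lceil n/2\rceil}$
\end{tabular}
\caption{All values of the four thresholds. Theorem~\ref{main} gives those in bold.}
\label{values}
\end{table}

The proof borrows several ideas. We use Pansiot's encoding~\cite{Pansiot}, in the form of the sticks and crosses of Shur and Gorbunova~\cite{SG}. Like Carpi~\cite{Carpi}, we perturb an almost alternating encoding, and destroy long repetitions with a sequence governed by divisibility. Blocks with several variants appear in~\cite{Ochem,TS}, and blocks of coprime lengths in~\cite{CMR}. Marking the two halves of the circle differently is an idea from~\cite{MR}. We do not use Carpi's morphism, or any earlier construction of threshold words.

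Section~\ref{Reduction} reduces Theorem~\ref{main} to finding a periodic family of blocks with two variants each. Sections~\ref{Even},~\ref{Odd}, and~\ref{Small} construct such families for even $n\geq 8$, for odd $n\geq 7$, and for $n\in\{4,5,6\}$, respectively. We close with some consequences.

\section{A reduction to schemes}\label{Reduction}

In this section, fix $n\geq 4$. A \emph{repeat} of \emph{length} $e$ at \emph{distance} $p\geq1$ in a bi-infinite word consists of two equal factors of length $e$, its first and second \emph{copies}, that start $p$ positions apart. It is \emph{bad} if $1+e/p>\RT(n)$. For $n\geq 5$, this means that $p<e(n-1)$. Extending a bad repeat keeps it bad, so it suffices to study maximal repeats (which may be infinite).

The \emph{gap} of a position is the distance to the next occurrence of the same letter. A bi-infinite word over $n$ letters is a \emph{Pansiot word} if its positions are partitioned into \emph{pieces} of two kinds: \emph{sticks}, which are single positions with gap $n$, and \emph{crosses}, which are pairs of consecutive positions with gaps $n+1$ and $n-1$, in this order. We also require that no two sticks be adjacent. Adjacent positions then have different gaps, so no repeat of length at most $2$ is bad.

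\begin{lemma}\label{pieces}
In a Pansiot word, consider a finite maximal repeat of length $e\geq n$. Its first $n$ letters are distinct. The first $e-n$ positions of both copies are covered exactly by the same sequence of pieces, and the two pieces preceding this sequence are of different kinds, as are the two following it. If $e>n$, then the sequence begins with a cross.
\end{lemma}

\begin{proof}
If the first position has gap $n-1$ in one copy, then it does in both. Both copies are then preceded by the unique letter missing from their first $n-1$ letters, contrary to maximality. So both copies begin at the start of a piece, with $n$ distinct letters. Given these letters, the kind of the next piece determines the next one or two letters, and the two kinds give different next letters. The same holds on the left, and the second statement follows by induction. One copy is preceded by a stick, which gives the last statement.
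\end{proof}

Let $M\geq2$ and $r\geq 1$, and let $(U_i^0,U_i^1)_{i\in\mathbb Z}$ be a sequence of pairs of nonempty words, called \emph{blocks}, with period $3Mr$. For $x\in\{0,1\}^{\mathbb Z}$, put
\[
W(x)=\cdots U_{-1}^{x_{-1}}U_0^{x_0}U_1^{x_1}\cdots .
\]
We call this sequence a \emph{scheme} if the following conditions hold.
\begin{enumerate}[label=(S\arabic*)]
\item Whenever some $W(x)$ has a bad repeat at distance $p$, there is a $j\geq 1$ such that $p$ is the total length of some $3Mj$ consecutive blocks of $W(x)$, and $x_h=x_{h+3Mj}$ for some $3j$ consecutive values of $h$.
\item The number $d=\gcd\{|U_i^0|-|U_i^1|\colon 3\text{ divides } i\}$ divides $|U_i^0|-|U_i^1|$ for every $i$, and is coprime to $L=|U_0^0\cdots U_{3Mr-1}^0|$.
\end{enumerate}

\begin{proposition}\label{glue}
If there is a scheme over $n$ letters, then there are circular threshold words of all sufficiently large lengths over $n$ letters.
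\end{proposition}

\begin{proof}
Let $R$ be a large multiple of $r$. Let $E$ consist of $M$ and any set of pairwise nonconsecutive integers in $[2M,MR/2)$. We define $x$, with period $3MR$, as follows. For $0\leq s<MR$, let $x_{3s}=1$ if $s<MR/2$ and $s\notin E$, let $x_{3s}=0$ otherwise, and let
\begin{equation}\label{ruler}
x_{3s+1}=\lfloor s/M\rfloor\bmod 2,\qquad x_{3s+2}=\lfloor s/(2^{v}M)\rfloor \bmod 2,
\end{equation}
where $2^{v-1}$ is the largest power of $2$ dividing $s+1$.

Fix $1\leq j<R$, and call $h$ a \emph{mismatch} if $x_h\neq x_{h+3Mj}$. We claim that consecutive mismatches are at most $3j$ apart. Replacing $j$ by $R-j$ if necessary, we may assume that $j\leq R/2$. Let $2^v$ be the largest power of $2$ dividing $j$.

First let $0\leq s<M(R-j)$. If $v=0$, then $3s+1$ is a mismatch. If $v\geq 1$, then $3s+2$ is a mismatch whenever $s\equiv 2^{v-1}-1\pmod{2^v}$. These mismatches are $3\cdot 2^v\leq 3j$ apart. Next let $s=M(R-j)+s'$ with $0\leq s'<Mj$. Then $3s$ is a mismatch unless $s'\in E$. These mismatches start at $s'=0$, and are $3$ apart if $j=1$, and at most $6$ apart otherwise. It remains to look near $h=0$. The last negative mismatch is at least $-3$ if $j\leq 2$, and at least $-6$ in general. The first nonnegative one is $0$ if $j=1$ (as $M\in E$), at most $1$ if $j$ is odd, and at most $3\cdot 2^{v-1}-1$ if $j$ is even. This proves the claim.

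Let $w=U_0^{x_0}\cdots U_{3MR-1}^{x_{3MR-1}}$. A factor of $\langle w\rangle$ with exponent greater than $\RT(n)$ would give a bad repeat in $W(x)$ at distance less than $|w|$. By (S1) and the claim, there is none.

Let $N(R)$ be the length of $w$ when $E=\{M\}$. It tends to infinity, the differences $N(R+r)-N(R)$ are bounded, and $N(R)\equiv (R/r)L\pmod d$. Adding $s$ to $E$ changes the length by $|U_{3s}^0|-|U_{3s}^1|$. These numbers have greatest common divisor $d$. So there are a sign $\epsilon$ and a constant $C$ such that every multiple $m$ of $d$ with $\epsilon m\geq C$ is a sum of them, with repetition allowed. Given a large $N$, by (S2) we can choose $R$ so that $N(R)\equiv N \pmod d$, and $\epsilon(N-N(R))$ is at least $C$ but bounded independently of $N$. Adding a bounded number of elements to $E$ then gives $|w|=N$.
\end{proof}

We will twice obtain a scheme from a \emph{necklace}, by which we mean an expression
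\[
\cdots F_0\alt{V_0^0}{V_0^1}F_1\alt{V_1^0}{V_1^1}\cdots
\]
with period $3M$ in the subscripts. Its blocks are $U_i^{y}=F_iV_i^{y}$. A repeat in $W(x)$ is \emph{in step} if, for some $i$ and some $j\geq1$, two corresponding letters of its copies occupy the same place in $F_i$ and $F_{i+3Mj}$, or the same place in the same alternative of the brackets $i$ and $i+3Mj$.

\begin{lemma}\label{necklace}
Let $L_0$ be the least length of $3M$ consecutive blocks of a necklace. Condition \textnormal{(S1)} holds provided that
\begin{enumerate}
\item every maximal bad repeat is in step;
\item any three consecutive blocks have total length at most $(\RT(n)-1)L_0$;
\item there are $\alpha,\omega\geq0$ such that, for all $i$, the words $V_i^0F_{i+1}$ and $V_i^1F_{i+1}$ differ within their first $\alpha+1$ letters, the words $F_iV_i^0$ and $F_iV_i^1$ differ within their last $\omega+1$ letters, and $\alpha+\omega\leq\max\{|V_i^0|,|V_i^1|\}$.
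\end{enumerate}
\end{lemma}

\begin{proof}
For a repeat that is in step, $p$ is the length of $3Mj$ consecutive blocks, so $p\geq jL_0$. Suppose that $x$ and its shift by $3Mj$ agree on no $3j$ consecutive indices. Then the given letter lies between two brackets $h<h'\leq h+3j$ where they disagree. By (iii), the first copy extends at most $\omega$ letters to the left of $F_{h+1}$ and $\alpha$ letters to the right of $F_{h'}$. By (ii) and (iii), $e\leq j(\RT(n)-1)L_0$, so the repeat is not bad.
\end{proof}

\section{Constructing schemes over even alphabets}\label{Even}

In this section, fix $n=2k\geq 8$. We use Pansiot words made of two kinds of \emph{steps}: a step $a$ is a stick followed by $k-1$ crosses, and a step $b$ is a stick followed by $k$ crosses. Lengths are always measured in letters, so $|a|=n-1$ and $|b|=n+1$. The \emph{state} at a stick consists of the $n$ letters starting there, which we write as
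\[
h\,A_k\,B_1\,A_{k-1}\,B_2\cdots A_2\,B_{k-1}\,A_1 .
\]
We call $h$ the \emph{hub}, and regard $A=A_1\cdots A_k$ and $B=B_1\cdots B_{k-1}$ as queues with fronts $A_1$ and $B_1$. A step $a$ leads to the state $A_1hB_1A_k\cdots B_{k-1}A_2$, and a step $b$ leads to $B_1A_k\cdots B_{k-1}A_2hA_1$. Thus a step $a$ pushes the hub into $A$ and pops the front of $A$ as the new hub, and a step $b$ does the same with $B$.

The steps between two consecutive visits of a letter to the hub form a \emph{trip} of that letter. An $A$-trip contains $k+1$ steps $a$, and a $B$-trip contains $k$ steps $b$. Between the two sticks, the letter has gaps $n+1$ on an $A$-trip, and $n-1$ on a $B$-trip.

Call the word \emph{sparse} if every sequence of consecutive steps with at most $k+1$ steps $a$ contains $aa$ at most once, and every one with at most $k$ steps $b$ contains $bb$ at most once. In a sparse word there is no $aaa$ or $bbb$, an $A$-trip has at least $k-1$ steps $b$, and a $B$-trip has at least $k-2$ steps $a$. Hence every trip is longer than $(n-1)^2$.

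\begin{lemma}\label{evenshort}
In a sparse word, a repeat consisting of $e$ distinct letters has distance $p\geq e(n-1)$.
\end{lemma}

\begin{proof}
Suppose that $p<e(n-1)$, so that $e\geq2$ and $p<n(n-1)$. Follow each letter of the repeat from the first copy to the second. The gaps that it passes sum to $p$.

\case{1} Every letter passes a stick.

Choose one such stick for each letter. Counting from the start of the first copy, let the first of these be at position $o$. The last is at position at most $p+e-1-n$. If some other stick lies between them, then $e(n-1)\leq p+e-1-n$, a contradiction. So they are consecutive, separated by $P$ steps $a$ and $Q$ steps $b$, where $P+Q=e-1$. From $o+(e-1)(n-1)+2Q\leq p+e-1-n$ we obtain $P\geq o+Q+2$.

The $e$ hubs are distinct, so $P\leq k$ and $Q\leq k-1$, and the letters popped from $A$ are the letters $A_1,\dots,A_P$ of the state at the first stick. Since $P\geq Q+2$, we have $e<n$. Put $r=\lfloor o/2\rfloor+1$, so that $r<P\leq k$. The letter $A_r$ occurs at position $o-2r<0$, and next at position $o+n+1-2r\geq n-1$. So it is missing from the first copy, a contradiction.

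\case{2} Some letter passes no stick.

Then its gaps, say $N$ in number, all equal $n+\epsilon$, where $\epsilon=\pm1$. Call a letter \emph{straight} if all of its gaps equal $n+\epsilon$, and \emph{delayed} otherwise. Since $p<n(n-1)$, a delayed letter has exactly $N+\epsilon$ gaps. If $s$ of them equal $n$ and $l$ of them equal $n-\epsilon$, then $2l+s=n+\epsilon$. So $s$ is odd. Two complete trips are longer than $p$, so $s=1$ and $l=(n+\epsilon-1)/2$.

Adjacent letters have different first gaps and different last gaps. So a neighbour of a straight letter is delayed, and has no gap $n+\epsilon$, since gaps change only at sticks. Hence $p=l(n-\epsilon)+n$, and no delayed letter has a gap $n+\epsilon$. For both signs this gives $p\geq(k+1)(n-1)$, so $e\geq k+2\geq 6$.

If two delayed letters were adjacent, then the distance between their sticks would be congruent to $\pm1$ modulo $n-\epsilon$, and at most $l(n-\epsilon)+1$. The congruence requires at least $c=(n-\epsilon-1)/2\geq 3$ steps of length $n+\epsilon$. Since $l(n-\epsilon)+1\leq c(n+\epsilon)+2$, there is no room for any other step, contrary to sparseness.

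So straight and delayed letters alternate, and some five consecutive letters begin and end with a straight one. The two neighbours of a stick have different gaps, and the two neighbours of the next occurrence of its letter arrive by different gaps. So neither of the two delayed letters has its stick first or last. These two letters are consecutive in one queue, and each is pushed back into that queue as soon as it is popped. This gives $aaa$ or $bbb$, a contradiction.
\end{proof}

\begin{lemma}\label{evenstick}
In a sparse word, the two copies of a maximal bad repeat contain corresponding sticks with equal states. If $U$ is the maximal sequence of complete steps that they share around these sticks, then $e=|U|+3(n-1)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{pieces} and~\ref{evenshort}, we have $e>n$ and $p\geq n(n-1)$. If the common sequence of pieces contains a stick, then it consists of $k-1$ crosses, then $U$, and then a stick and $k-1$ crosses. This gives the statement. So suppose that it consists of $m$ crosses. Then $e=n+2m$ and $1\leq m<k$.

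Number the pushes into $A$ consecutively, and likewise those into $B$. A cross consists of the letter of some push $i$ into $A$ followed by that of some push $j$ into $B$. Up to a constant, it lies at position $i(n-1)+j(n+1)$. Therefore $p=I(n-1)+J(n+1)$, where $I,J\geq 0$ are the changes in $i$ and $j$ from one copy to the other.

If $I=0$, then the first letter of each cross stays in $A$. The second letter cannot overtake it there, so it makes only $B$-trips. For $m\geq 2$ this gives $bbb$. For $m=1$ it shows that $k$ divides $J$, so $J\geq 2k$ and $p\geq n(n+1)\geq e(n-1)$. If $J=0$, we similarly obtain $aaa$, or $m=1$ and $I\geq 2(k+1)=e$. So $I\geq k+1$ and $J\geq k$, whence $p\geq (n+2)(n-1)$ and $m\geq 2$. Two consecutive letters of $A$ cannot both be pushed straight back into $A$, so one of them makes a $B$-trip, and $I\geq(k+1)+(k-2)=n-1$. Likewise $J\geq k+(k-1)=n-1$. Thus $p\geq 2n(n-1)$, and the repeat is not bad.
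\end{proof}

Now fix a letter $f$. When $f$ is the hub, the state is given by the \emph{list} $y_1\cdots y_{n-1}=BA$. The \emph{ordinary} trips of $f$ are
\[
u=(ba)^{k-1}b\quad\text{and}\quad v=(ab)^ka,\qquad\text{with } |u|=n^2-n+1,\ |v|=n^2+n-1.
\]
They rotate the list to the left by $k-1$ and by $k$ places, respectively. Hence $u^J$ and $v^{n-1-J}$ have the same effect on the state.

To each step attach the cyclic order $hBA$ if the step is $a$, and $BhA$ if it is $b$, and delete $f$ from this order. The order does not change from one step to the next, except when the steps are equal and the hub between them is not $f$. We then say that this hub \emph{jumps}. We use two kinds of \emph{transition} trips of $f$.
\begin{itemize}
\item Double the $i$th $b$ of $v$, where $1\leq i\leq k$. Then $y_i$ jumps forward over $k-1$ letters (a \emph{long} jump).
\item Double the $i$th $a$ of $u$, where $1\leq i\leq k-1$. Then $y_{k-1+i}$ jumps backward over $k-2$ letters (a \emph{short} jump).
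\end{itemize}

\begin{lemma}\label{cycle}
There is a cyclic sequence $C_0,\dots,C_{K-1}$ of $K\geq (k-1)\,k!$ distinct cyclic orders of $n-1$ letters, each obtained from the previous one by a long or a short jump. At least one of these jumps is long.
\end{lemma}

\begin{proof}
Divide the letters into $k+1$ \emph{core} letters and a word $G$ of $k-2$ \emph{free} letters. The $k!$ cyclic orders of the core can be listed cyclically so that consecutive ones differ by exchanging two neighbours (fix one letter, and use the Steinhaus--Johnson--Trotter order~\cite{Johnson}). To exchange neighbours $y$ and $z$, start from the order containing $yGz$. A long jump of $y$ gives $Gzy$, and a long jump of $z$ gives $zyG$. Choose one for which $G$ does not lie between the next two letters to be exchanged. Then move $G$ there by a shortest sequence of jumps of free letters. This is possible, since a long and a short jump together advance a letter by one place. Every free letter must jump, so each order of the core contributes at least $k-1$ distinct orders.
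\end{proof}

\begin{proposition}\label{evenscheme}
There is a scheme over $n$ letters for every even $n\geq 8$.
\end{proposition}

\begin{proof}
Form a digraph whose vertices are the lists with cyclic order $C_t$ for some $t$. An edge consists of $u^J$, where $2\leq J\leq n-3$, followed by a transition from $C_t$ to $C_{t+1}$. Since $u^2$ rotates the list one place to the right, the residues $J$ modulo $n-1$ that permit a given jump form a progression with difference $2$. It has $k-1$ terms for a short jump, and then contains at most two of $-1,0,1$. It has $k$ terms for a long jump, and then contains one of any two consecutive residues. So every vertex has an outgoing edge, and a vertex preceding a long jump has two with $k-2\leq J<J'\leq k+1$ and $J'-J\leq2$. In a terminal strongly connected component, take a closed walk through two such edges, and repeat it periodically.

In each edge we allow either of the \emph{sides} $u^J$ and $v^{n-1-J}$. The difference of their lengths is $2n^2J-(n-1)(n^2+n-1)$. This is coprime to the even number $n$, so the differences for $J$ and $J'$ are coprime. Let $M=\lfloor K/3\rfloor$. For $K-3M\leq 2$ values of $t$, at least four apart and not including the one just used, allow only the first side, and merge the edge with the next one. The resulting words are our blocks. Number them so that the two chosen edges have subscripts divisible by $3$. Then (S2) holds with $d=1$.

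Every $W(x)$ is sparse. Indeed, a factor that contains $aa$ twice contains a complete $A$-trip of $f$ and a further $a$, or two complete trips of $f$, and similarly for $bb$. To prove (S1), take a maximal bad repeat, and let $U$ be as in Lemma~\ref{evenstick}.

\case{1} $U$ is empty.

Then $p<3(n-1)^2$. Let $Z$ be the sequence of steps between the two equal states, with $P$ steps $a$ and $Q$ steps $b$, and let $h$ be the hub of these states. No letter makes three complete trips during $Z$. One or two consecutive trips of $f$ never restore the list, so $h\neq f$. If $f$ were pushed three times, then $Z$ would contain two complete trips of $f$, and two partial ones that together lack at most one step of an ordinary trip. This would give $p\geq 3|u|-(n+1)>3(n-1)^2$. So $f$ is pushed at most twice, and $Z$ together with its two neighbouring steps contains at most one jump.

The step before $Z$ differs from the last step of $Z$, and the step after $Z$ differs from the first. Hence $Z$ begins and ends with the same step, for otherwise $h$ would jump at both ends. Both queues are used and every letter returns to its place, so every letter is pushed. A letter other than $f$, $h$, and the jumping letter alternates between the queues, and so is pushed exactly once into each.

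If $h$ makes only one trip, then its queue receives at most $k+1$ pushes, but also at least $n-2>k+1$. So $h$ makes two trips through the same queue, and is the jumping letter. If this queue is $B$, then $Q=n$, so $f$ is pushed only into $A$, say $c$ times. Then $(k+1)c=P=n-2+c$, which is impossible. If the queue is $A$, then $P=n+2$, so $f$ is pushed twice into $A$ and is never in $B$. But a jump at $aa$ occurs only while $f$ is in $B$. So Case 1 does not occur.

\case{2} $U$ is not empty.

Call the steps between two consecutive jumps a \emph{layer}. Corresponding steps of the two copies of $U$ have the same cyclic order, so they are $jK$ layers apart for some $j\geq0$.

Suppose that $j=0$. Continue two corresponding steps by alternating steps until $f$ is the hub. The two resulting lists are equal. However, the second arises from the first by $\alpha$ trips $u$ and $\beta$ trips $v$, all but possibly the last of which belong to one side. Here $\{\alpha,\beta\}$ is $\{c,0\}$ with $1\leq c\leq n-2$, or $\{c,1\}$ with $2\leq c\leq n-3$. So the list is rotated by $(\alpha-\beta)(k-1)\not\equiv0\pmod{n-1}$ places, a contradiction. Thus $j\geq 1$.

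A side and a transition have total length between $\ell_-=3|u|+n-1$ and $\ell_+=(n-2)|v|+n+1$. We have
\[
(K-2)\,\ell_-\geq 4(n-1)\,\ell_+ .
\]
For $k=4$, this follows from $70\cdot178\geq 28\cdot 435$. For $k\geq 5$, it follows from $K-2\geq 2n(n-1)$, $\ell_-\geq 2n^2$, and $\ell_+\leq n^3$. Since $p\geq j(K-2)\ell_-$, we obtain $e>4j\ell_+$. So $U$ meets at least $4j$ consecutive sides, of which at least $3j$ carry a choice. The jumps occur at the same places in both copies of $U$, and the queue containing $f$ on a trip next to a transition shows which side was chosen. Therefore these choices agree in the two copies, and $p$ is the length of $3Mj$ consecutive blocks.
\end{proof}

\section{Constructing schemes over odd alphabets}\label{Odd}

In this section, fix $n=2k+1\geq 7$, and put
\[
\mu=(n^2+1)/2,\qquad \lambda=\mu+2k=n(k+1)+k.
\]
A \emph{row} is a word whose letters point alternately left and right. Its \emph{successor} is obtained by exchanging each letter that points right with its right neighbour. Letters keep their directions, except that an end letter pointing out of the row stays in place and reverses its direction; we say that it \emph{reflects}.

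Start with rows $W_0$ and $W_1$, of lengths $k$ and $k+1$, that together contain each letter once, and whose adjacent end letters point the same way. Let $W_{j+2}$ be the successor of $W_j$; this is one \emph{turn}. The even rows form one \emph{belt}, and the odd rows form the other. We allow one more operation. After $W_{j+1}$ is written, if $W_j$ has $k+1$ letters and its last letter points left, then this letter may \emph{hop}: it becomes the first letter of $W_{j+1}$, and points right. The two letters at a junction of rows always point the same way, so exactly one of them reflects. The concatenation of the rows is a Pansiot word, whose crosses are the exchanges and whose sticks are the reflections. Any $n+1$ consecutive positions contain at least two sticks.

The \emph{cyclic order} of a belt is obtained from any of its rows by reading the letters that point right from right to left, and then the others from left to right. It is the order in which the letters reach the right end, and it changes only at hops. Each end of a row corresponds to a \emph{space} between two consecutive letters of this order. The \emph{state} is the unordered pair of the two cyclic orders, and a \emph{run} is a maximal stretch without hops. A belt of $m$ letters has period $2m$ turns, so during a run the pair of rows has least period $2k(k+1)$ turns.

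Let $f$ be a letter of the larger belt. A \emph{pass} of $f$ starts when it is at the left end pointing right, and ends $k+1$ turns later, when it is at the right end pointing left. If $f$ then hops, its next pass starts at once, $\lambda$ positions after the start of the previous one. Otherwise its next pass starts $2n(k+1)=\lambda+\mu$ positions after the previous one. The letter $f$ \emph{occupies} a space in the cyclic order of the other $k$ letters of its belt. When it is at an end of its row, it also \emph{faces} a space of the other belt, across the junction. So it then has one space in each belt.

\begin{lemma}\label{pass}
While only $f$ hops, each pass of $f$ advances its space in the other belt by one, and neither space changes between the end of one pass and the start of the next.
\end{lemma}

\begin{proof}
In a belt of $k$ letters, the spaces appear at the right end in cyclic order, each for two turns, and at the left end $k$ turns later. Let a pass start in turn $0$, where in each turn the row of $f$ comes second. If $f$ faces the space $\gamma$, then $\gamma$ is at the right end in turns $-1$ and $0$. So $\gamma+1$ is at the left end in turns $k+1$ and $k+2$, and these are the rows that $f$ faces from the right end of its own. A hop interchanges the spaces occupied and faced. Without a hop, $f$ is at the left end in turns $2k+1$ and $2k+2$, facing $\gamma+k+1=\gamma+1$.
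\end{proof}

Our construction proceeds in \emph{stages} $t\in\mathbb Z$. In stage $t$, only one letter $f_t$ hops. It starts in its \emph{source} belt, and ends in the other belt, its \emph{target}. Write $X$ for a pass in the source and $Y$ for a pass in the target. The passes of $f_t$ are $Xz_tY$, where
\[
z_t=\begin{cases}
\alt{YX}{XY}\,(YX)^{k-3}, & \text{if } t\equiv0 \pmod 3;\\
Y\,\alt{YX}{XY}\,(YX)^{k-3}, & \text{if } t\equiv1\pmod 3;\\
(YX)^{k-3}\,\alt{YX}{XY}\,X, & \text{if } t\equiv2\pmod 3.
\end{cases}
\]
We let $f_{t+1}$ be the letter following $f_t$ in the cyclic order during the last pass of $f_t$. The first pass of $f_{t+1}$ is the one that starts two turns after this last pass starts.

By Lemma~\ref{pass}, both alternatives of a bracket lead to the same rows. We obtain a necklace in which $V_t^0$ and $V_t^1$ extend from the end of the pass before the bracket to the start of the pass after it. Counting passes and the factors $XX$ and $YY$, we find that $|V_t^1|-|V_t^0|$ is $2\mu$ if $3$ divides $t$ and is $0$ otherwise, and that the least length of three consecutive blocks is
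\begin{equation}\label{ell}
\ell=(6k-7)\lambda+6n+2\mu .
\end{equation}

\begin{lemma}\label{round}
The construction has period $3n$ stages, which we call a \emph{round}. Every run lasts fewer than $2k(k+1)$ turns, and different runs of a round have different states. Two consecutive rows, with their directions and before any hop out of the second, determine the place of the second row in the necklace, modulo a round.
\end{lemma}

\begin{proof}
Let $z_t$ have $a_t$ passes $X$ and $b_t$ passes $Y$. Number the $k$ seats in the cyclic order of each belt. The letter $f_t$ takes over the seat $\sigma_t$ that $f_{t+1}$ vacates. By Lemma~\ref{pass}, the space of $f_{t+1}$ in this belt starts just after $\sigma_t$ and advances $b_{t+1}+1$ times. Changing to $f_{t+2}$, which is two turns behind, advances it once more, and stage $t+2$ advances it $a_{t+2}$ times. Thus
\[
\sigma_t-\sigma_{t-2}\equiv a_t+b_{t-1}+3\equiv -1,\,-1,\,1\pmod k
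\]
for $t\equiv0,1,2\pmod 3$, respectively. So the seat $\sigma_t$ is next used in stage $t+4$ if $t\equiv0,1$, and in stage $t+6k-8$ if $t\equiv 2$. Hence the letter $f_{3i+1}$ is used exactly in the stages congruent to $3i+1$, $3i+6$, and $3i+11$ modulo $3n$. Name this letter $i\in\mathbb Z_n$. Then
\[
f_{3i}=i-2,\qquad f_{3i+1}=i,\qquad f_{3i+2}=i-3,
\]
and advancing by three stages adds $1$ to every letter and interchanges the belts. This gives the period.

Let $S_t$ be the partition of the letters into belts at the start of stage $t$. By the symmetry just noted, $i$ and $i+1$ are together in $S_t$ exactly when $i\in\{f_{t-3},f_{t-2},f_{t-1}\}$. These sets are the translates of $\{0,1,3\}$, $\{0,2,3\}$, and $\{0,2,4\}$ in $\mathbb Z_n$, which are all distinct as $n\geq7$. So the $3n$ partitions are distinct.

Let $C$ be the cyclic order of the larger belt during the last pass of $f_t$. The states with partition $S_{t+1}$ arise from $C$ by moving $f_t$ back by at most $a_t<k$ places, or by moving $f_{t+1}$ forward by at most $b_{t+1}<k$ places. An order other than $C$ that arises in both ways must be $C$ with $f_t$ and $f_{t+1}$ exchanged. This requires $a_t=b_{t+1}=k-1$, which never holds. So different runs have different states.

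The longest runs are those that join two stages, and these last at most $5(k+1)+2<2k(k+1)$ turns. As the alternatives vary, the runs with a given state are all parts of the longest of them. The last statement follows.
\end{proof}

\begin{lemma}\label{oddshort}
No $W(x)$ has a maximal bad repeat of length $e<3n$.
\end{lemma}

\begin{proof}
Suppose otherwise. The factor spanned by the two copies has length $p+e<en$. Call a letter \emph{active} if it hops within this factor, and \emph{frozen} otherwise. If no letter hops, declare one letter of the larger belt active. The last hop of $f_t$ is at least $\lambda+2n$ positions before the first hop of $f_{t+1}$, and at least $(2k-2)\lambda+4n\geq n(3n-1)$ positions before the first hop of $f_{t+2}$. So there is one active letter, or there are two, say $f_t$ and $f_{t+1}$, and $e\geq k+4$.

Colour the frozen letters by their belts. With one active letter there are $k$ of each colour. With two, the source of $f_t$ has $k$ \emph{red} letters and the other belt has $k-1$ \emph{blue} ones. A belt with $k$ frozen letters never contains two active letters.

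Directions alternate except at junctions, and the colours of two frozen letters determine the parity of the number of junctions between them. So the frozen letters either all point the same way in both copies, or all point opposite ways. Note that reversing all directions in a row reverses the cyclic order.

\case{1} $e\leq 3$.

Then $e=3$, and each letter passes exactly two gaps between the copies. Their sum is not $2n$, since gaps $n+1$ and $n-1$ never follow one another, and no letter reflects twice in succession. So one of $n+1$ and $n-1$ is not the gap of any of three consecutive positions. This is impossible in a Pansiot word.

\case{2} $4\leq e\leq n$.

Hops outside the factor do not affect it, so we may assume that there are none. Suppose first that the repeat contains only one colour. Then its frozen letters lie in one row, so $e\leq k+2$, there is only one active letter, and in fact $e\leq k+1$. There are at least three frozen letters, so their directions agree in the two copies. Two of them are adjacent, and have different first gaps but the same number of gaps. So one of these two reflects, and hence reflects twice. In between it crosses $k-1$ frozen letters. Thus $p\geq(k+1)(n-1)$, a contradiction.

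So the repeat contains both colours. It then contains two letters $y,y'$, from a belt with $k$ frozen letters, that are the first and second frozen letters from the same end of a row in both copies. (With two active letters, use the fact that there are at least three red letters.) These letters are consecutive in the cyclic order of the frozen letters, and the direction of $y'$ determines which comes first. As $k\geq 3$, directions again agree.

The rank of $y$ among the frozen letters of its row, together with its direction, runs through a cycle of $2k$ values. One cycle comprises $k-1$ gaps $n+1$, as many gaps $n-1$, and two gaps $n$, for a total of $n(n-1)>p$. So between the copies $y$ never reflects or crosses a frozen letter, and neither does $y'$. Thus they cross two active letters in the same row, a contradiction.

\case{3} $n<e<3n$.

We will contradict $p<(3n-1)(n-1)$ by means of the inequalities
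\begin{equation}\label{far}
(2k-1)\lambda-2n\ \geq\ k\lambda+(k-1)\mu-n\ \geq\ (3n-1)(n-1).
\end{equation}
For $k=3$ they read $141\geq136\geq120$, and for $k\geq4$ the middle term exceeds $7\mu-n$.

Let $z$ consist of the first $n$ letters of the repeat. By Lemma~\ref{pieces}, they are distinct, and the first two form a cross in both copies. From now on, call a letter active only if it hops after the first copy of $z$ and no later than the end of the second, and adjust the colours accordingly. Bent into a circle, each copy of $z$ consists of two arcs, one for each belt. The cyclic order of a belt can be read from its arc just as from a row, and this gives the state at the end of that copy. Since some colour has $k\geq3$ letters, the directions of the frozen letters agree in the two copies.

If each letter lies in the same belt in both copies, then the states agree. By Lemma~\ref{round}, they belong to the same run, since $p$ is far shorter than a round. But the rows of both belts agree as well, which takes $2k(k+1)$ turns, a contradiction.

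So some active letter lies in different belts in the two copies. It is not one of the first two letters of $z$, since these would have to change belts together and in the same direction. So both of its neighbours lie in the repeat. It is at an end of its row in both copies, and the space that it faces in one copy is the space that it occupies in the other.

Suppose that there is only one active letter. Then it has the same two spaces in both copies. If it makes no pass in between, then $p=n$, which is absurd. Otherwise, by Lemma~\ref{pass}, it makes a multiple of $k$ passes in each belt. So it makes at least $2k$ passes, or $k$ consecutive passes in one belt. Then $p\geq k\lambda+(k-1)\mu-n$, contrary to~\eqref{far}.

Finally, suppose that $f=f_t$ and $g=f_{t+1}$ are both active. Let $C$ be as in the proof of Lemma~\ref{round}. The letter $g$ is in the blue belt in the first copy, and $f$ is in it in the second. So $f$, $g$, and the blue letters form an arc of $z$. Let $C'$ be the cyclic order read from this arc. Deleting $f$ from $C$ and $C'$ gives the same order, and so does deleting $g$. Hence $C'$ is either $C$, or $C$ with $f$ and $g$ exchanged.

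If both $f$ and $g$ change belts, then they are the ends of the arc. The blue letters between them point both ways, since they lie in one row or include the first two letters of $z$. So $f$ and $g$ are not consecutive in $C'$, a contradiction. If only one changes belts, then $C'$ is the order of the larger belt in one of the copies. This is not $C$, so $f$ follows $g$ in $C'$. By Lemma~\ref{pass}, the letter $f$ makes at least $k-1$ passes in its source after the first copy, and $g$ makes at least $k-1$ passes in its target before the second. The first pass of $g$ lies between these. So $p\geq(2k-1)\lambda-2n$, contrary to~\eqref{far}.
\end{proof}

\begin{proposition}\label{oddscheme}
There is a scheme over $n$ letters for every odd $n\geq 7$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{necklace} with $M=n$ and $L_0=n\ell$. By Lemma~\ref{oddshort}, a maximal bad repeat has length at least $3n$. Take $3n$ consecutive letters of it. The two copies have the same sticks among the $n+1$ positions that follow the first $n-1$, and there are at least two such sticks. A stick is at the left end of its row exactly when its letter also occurs $n-1$ positions earlier. So the copies share two consecutive junctions, and hence two consecutive rows with their directions. By Lemma~\ref{round}, the repeat is in step. This gives (i).

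By~\eqref{ell}, we have $\ell>(6k-5)\mu\geq 2\mu(n-1)$, so $\ell+2\mu\leq n\ell/(n-1)$. This gives (ii). Exactly one alternative of each bracket begins with a hop, and exactly one ends with a hop. So (iii) holds with $\alpha=n$ and $\omega=2n$, as $|V_t^0|\geq 2\lambda>3n$.

For (S2), we have $d=2\mu=n^2+1$ and $L=n\ell$. The number $\ell$ is odd. Since $\mu=2k^2+2k+1$, we have $\ell\equiv 12k^2-2k+6\equiv-14k\pmod \mu$. Finally, $\mu$ is odd and coprime to $k$ and $n$, and $7$ never divides $n^2+1$. So $d$ and $L$ are coprime.
\end{proof}

\section{Constructing schemes over four, five, and six letters}\label{Small}

In this section, the alphabet is $\{0,\dots,n-1\}$, where $n\in\{4,5,6\}$. We use the necklace $\cdots T\,\pi(T)\,\pi^2(T)\cdots$, where $T$ and the permutation $\pi$ are as follows, and $\varepsilon$ is the empty word.
{\small
\begin{align*}
n=4:\quad \pi&=(0\,1\,2),\\
T&=\mathtt{021301231032}\,\alt{\varepsilon}{\mathtt0}\,\mathtt{1302312032102301320312302132012310}\\
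&\qquad\alt{\varepsilon}{\mathtt3}\,\mathtt{2130120310230132103120130210320123}\\
&\qquad\alt{\varepsilon}{\mathtt1}\,\mathtt{02132031230132};\\[1ex]
n=5:\quad \pi&=(0\,4)(1\,3\,2),\\
T&=\mathtt{01234021}\,\alt{\mathtt{43201}}{\mathtt{304120}}\,\mathtt{34210431240321430241320}\\
&\qquad\alt{\mathtt{14230}}{\mathtt{431023}}\,\mathtt{41203140213420143210423}\\
&\qquad\alt{\mathtt{01243}}{\mathtt{140324}}\,\mathtt{102340132041230142034102};\\[1ex]
n=6:\quad \pi&=(0\,1\,2\,3\,4\,5),\\
T&=\mathtt{052413025}\,\alt{\mathtt{43120}}{\mathtt{143201}}\,\mathtt{534210354123045132}\\
&\qquad\alt{\mathtt{05431}}{\mathtt{405314}}\,\mathtt{250341520435124031542013}\\
&\qquad\alt{\mathtt{52410}}{\mathtt{452104}}\,\mathtt{32514023541205342}.
\end{align*}}%
Here $M$ is the order of $\pi$. Where three values are listed below, they refer to $n=4,5,6$, in this order. Positions in $T$ are numbered from $0$, using first alternatives except where stated.

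\begin{lemma}\label{inspection}
Every maximal repeat of length $e\geq 3$ in $W(x)$ that is not in step satisfies the bounds of Table~\ref{bounds}.
\end{lemma}

\begin{table}[htb]
\centering
\begin{tabular}{c|l|ccccc}
$n=4$ & length $e$ & 3 & 4 & 5--11 & 12--16 & 17--32\\
 & distance at least & 8 & 10 & 30 & 40 & 120\\\hline
$n=5$ & length $e$ & 3 & 4 & 5--7 & 8--11 & 12--33\\
 & distance at least & 12 & 16 & 32 & 44 & 200\\\hline
$n=6$ & length $e$ & 3 & 4--5 & 6--10 & 11--13 & \\
 & distance at least & 15 & 25 & 50 & 65 &
\end{tabular}
\caption{Repeats that are not in step. No greater lengths occur.}
\label{bounds}
\end{table}

\begin{proof}
This is a finite inspection, which we carried out by hand as follows. By symmetry, the first copy may be assumed to start in $T$. Reading off the gaps shows that every $W(x)$ is a Pansiot word with at most $3$, $4$, $3$ consecutive crosses.

First consider distances less than $40$, $44$, $50$. List the factors of lengths $3$ and $4$ of $T\pi(T)$, for all alternatives, and extend the pairs of equal ones. The resulting repeats have length at most $11$, $7$, $5$, and satisfy the stated bounds.

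It remains to find the repeats of length greater than $16$, $11$, $10$. By Lemma~\ref{pieces}, their copies contain corresponding sticks at which the next $n$ letters agree. Counting both alternatives, $T$ has fewer than thirty sticks. Compare the words of length $n$ starting at these sticks up to powers of $\pi$, and extend each match. Up to powers of $\pi$ and shifts of one copy by whole periods of the necklace, every repeat of the given lengths that is not in step is part of one of the following.
\begin{itemize}
\item For $n=4$: length $32$, at position $30$ of $T$ and position $56$ of $\pi(T)$; or length $21$, at position $17$ of $T$ and position $76$ of $\pi(T)$, with the second alternative in the third bracket of $\pi(T)$.
\item For $n=5$: length $33$, at position $20$ of $T$ and position $45$ of $\pi^2(T)$, with the second alternative in the second bracket of $T$.
\item For $n=6$: length $11$, at positions $11$ and $76$ of $T$; or length $13$, at position $1$ of $T$ and position $3$ of $\pi(T)$, with the second alternative in the first bracket of $\pi(T)$.
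\end{itemize}
Measured in either direction around the necklace, their distances are at least $120$, $200$, $65$.
\end{proof}

\begin{proposition}\label{smallscheme}
There is a scheme over $n$ letters for every $n\in\{4,5,6\}$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{necklace}. No repeat allowed by Table~\ref{bounds} is bad, so (i) holds. The least length of $T$ is $94$, $93$, $83$. So three consecutive blocks have length at most $97$, $96$, $86$, while $(\RT(n)-1)L_0$ equals $112.8$, $139.5$, $99.6$. This gives (ii), and (iii) holds with $\alpha=\omega=0$. The alternatives in each bracket differ in length by $1$, so (S2) holds with $d=1$.
\end{proof}

Theorem~\ref{main} now follows from Propositions~\ref{glue},~\ref{evenscheme},~\ref{oddscheme}, and~\ref{smallscheme}, together with~\eqref{hierarchy}.

\section{Conclusion}

Theorem~\ref{main} completes the determination of all three circular repetition thresholds. As observed in~\cite{MR}, the weak circular repetition threshold is also the threshold for sufficiently subdivided graphs of maximum degree $2$, so the latter equals $\RT(n)$ for all $n\geq 4$.

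Our schemes also say something about linear words. Define $x_{3s+1}$ and $x_{3s+2}$ by~\eqref{ruler} for all integers $s$ (with $x_{-1}$ arbitrary), and choose the bits $x_{3s}$ freely. The mismatches found in the proof of Proposition~\ref{glue} show that $W(x)$ is a threshold word. This proves the upper bounds in Dejean's theorem for all $n\geq 4$ without computer assistance. Moreover, in each of our schemes, changing a bit changes the word within a bounded distance. So the number of threshold words grows exponentially for every $n\geq4$, as conjectured by Ochem~\cite{Ochem}. This was established for all $n\notin\{12,14,\dots,26\}$ in~\cite{Ochem,KR,TS,CMRgrowth}; see also~\cite{Tunev} for a computer-assisted approach to even $n$.

We have made no attempt to optimize the lengths in Theorem~\ref{main}. For $n=3$, circular threshold words exist for all lengths from $23$ onward, but not for length $22$~\cite{CMR}. It would be interesting to know how the largest exceptional length grows with $n$.

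\begin{thebibliography}{99}

\bibitem{AC} A.~Aberkane and J.~D. Currie, The Thue--Morse word contains circular $5/2^+$ power free words of every length, \emph{Theoret. Comput. Sci.} 332 (2005), 573--581.

\bibitem{Carpi} A.~Carpi, On Dejean's conjecture over large alphabets, \emph{Theoret. Comput. Sci.} 385 (2007), 137--151.

\bibitem{CMR} J.~D. Currie, L.~Mol, and N.~Rampersad, Circular repetition thresholds on some small alphabets: Last cases of Gorbunova's conjecture, \emph{Electron. J. Combin.} 26(2) (2019), \#P2.31.

\bibitem{CMRgrowth} J.~D. Currie, L.~Mol, and N.~Rampersad, The number of threshold words on $n$ letters grows exponentially for every $n\geq27$, arXiv:1911.05779.

\bibitem{CR} J.~D. Currie and N.~Rampersad, A proof of Dejean's conjecture, \emph{Math. Comp.} 80 (2011), 1063--1070.

\bibitem{Dejean} F.~Dejean, Sur un th\'eor\`eme de Thue, \emph{J. Combin. Theory Ser. A} 13 (1972), 90--99.

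\bibitem{Gorbunova} I.~A. Gorbunova, Repetition threshold for circular words, \emph{Electron. J. Combin.} 19(4) (2012), \#P11.

\bibitem{Johnson} S.~M. Johnson, Generation of permutations by adjacent transposition, \emph{Math. Comp.} 17 (1963), 282--285.

\bibitem{KR} R.~Kolpakov and M.~Rao, On the number of Dejean words over alphabets of 5, 6, 7, 8, 9 and 10 letters, \emph{Theoret. Comput. Sci.} 412 (2011), 6507--6516.

\bibitem{Lothaire} M.~Lothaire, \emph{Algebraic Combinatorics on Words}, Cambridge University Press, 2002.

\bibitem{MNC} M.~Mohammad-Noori and J.~D. Currie, Dejean's conjecture and Sturmian words, \emph{European J. Combin.} 28 (2007), 876--890.

\bibitem{MR} L.~Mol and N.~Rampersad, The weak circular repetition threshold over large alphabets, \emph{RAIRO Theor. Inform. Appl.} 54 (2020), article 6.

\bibitem{Moulin} J.~Moulin Ollagnier, Proof of Dejean's conjecture for alphabets with 5, 6, 7, 8, 9, 10 and 11 letters, \emph{Theoret. Comput. Sci.} 95 (1992), 187--205.

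\bibitem{Ochem} P.~Ochem, A generator of morphisms for infinite words, \emph{RAIRO Theor. Inform. Appl.} 40 (2006), 427--441.

\bibitem{Pansiot} J.-J. Pansiot, A propos d'une conjecture de F.~Dejean sur les r\'ep\'etitions dans les mots, \emph{Discrete Appl. Math.} 7 (1984), 297--311.

\bibitem{Rao} M.~Rao, Last cases of Dejean's conjecture, \emph{Theoret. Comput. Sci.} 412 (2011), 3010--3018.

\bibitem{Shur} A.~M. Shur, On the existence of minimal $\beta$-powers, \emph{Internat. J. Found. Comput. Sci.} 22 (2011), 1683--1696.

\bibitem{SG} A.~M. Shur and I.~A. Gorbunova, On the growth rates of complexity of threshold languages, \emph{RAIRO Theor. Inform. Appl.} 44 (2010), 175--192.

\bibitem{Tunev} I.~N. Tunev, On circular threshold words and other stronger versions of Dejean's conjecture (in Russian), arXiv:2512.24581.

\bibitem{TS} I.~N. Tunev and A.~M. Shur, On two stronger versions of Dejean's conjecture, in \emph{Mathematical Foundations of Computer Science 2012}, Springer, 2012, 800--812.

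\end{thebibliography}

\end{document}
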